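# A short proof of asymptotic normality and the oracle property for quadratic inference functions in diverging dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xue, Qu and Liang (2014) state rates, asymptotic normality and an oracle property for quadratic inference function (QIF) estimators in generalized additive partial linear models of diverging dimension. We derive these from one lemma: the square root of the QIF is nearly the norm of an affine function. The proof never differentiates the QIF and covers the full original range of dimensions and knot numbers. The printed hypotheses are insufficient, as we show by counterexamples, so the theorem is proved with explicit repairs.

## 1. Introduction

**Known results.** The QIF [2] is a continuously updated GMM criterion [3] for clustered data. Its theory was developed for additive models with finitely many components in [4], and for parametric models of diverging dimension in [5]. Additive partial linear models with independent data and fixed dimension were treated by quasi-likelihood in [6]. Wang, Xue, Qu and Liang [1] let both the linear and the additive dimension diverge. Their main result is asymptotic normality of the linear coefficients, without a penalty (Theorem 2) and with one (Theorem 5). Their Theorems 1, 3 and 4 give rates and selection consistency.

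Their proof expands the gradient of the QIF and assumes a bound on its third derivatives. It uses at least twelve supplementary lemmas and further lemmas from [4]. It also carries an exponentially small constant $\rho_n=e^{-c(d_x-1)}$ from Stone's inequality [7]. I know of no simpler proof. General results on diverging numbers of moments [8] do not contain the theorem, since they assume exact moment restrictions, uniform convergence and more than four moments.

**What is new.**

1. One argument gives all five conclusions (Section 3). It uses only textbook facts about splines, matrices and sums of independent variables.
2. The third-derivative condition (C9), Stone's inequality and the factors $\rho_n^{-3},\rho_n^{-6}$ in the rates disappear. The number of nonzero additive components may diverge.
3. We find exactly when the spline bias can be ignored.

**Repairs.** The theorem of [1] is false as printed, so it cannot be proved literally. We make the following changes.

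- Conditions (C2) and (C5) are read conditionally on the covariates. Condition (C8) is read with $X$ and $Z$ interchanged, as in [6].
- Condition (C7) is replaced by the nondegeneracy that [1] says it expresses but that it does not imply (Example 1). Proposition 4 derives this from primitive conditions.
- We impose moments on $Z$ and tie the error moments to the dimension. Twelve moments of $Z$ and three of the errors cover the whole range of [1]. Some such conditions are necessary (Examples 1 and 3), but I do not claim that these exponents are minimal.
- Without undersmoothing, a smoothness condition on the design is needed (Example 2).
- The tuning condition is corrected (Example 4).

The estimators are local minimizers, as in Theorem 3 of [1]. Proposition 5 treats global minimizers.

**Credit.** Approximating the norm of the moments, instead of differentiating it, follows Pakes and Pollard [9]. The dual description of the criterion is familiar from [10]. The sparsity argument follows Fan and Li [11]. The bias bound uses the "superapproximation" idea of [12]. The mechanisms behind Examples 2 and 3 are known from [13] and [10].

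## 2. Setting and theorem

We observe $n$ i.i.d. clusters $(Y_{it},X_{it},Z_{it})_{t\le T}$ of fixed size $T$. Their law may depend on $n$, but the positive constants $c,C$ do not. Here $X_{it}\in[0,1]^{d_x}$, and $Z_{it}\in\mathbb R^{d_z}$ has first coordinate 1. With $\mu$ the inverse link, applied coordinatewise,
$$Y_i=\mu(\eta_i^0)+e_i,\qquad E(e_i\mid X_i,Z_i)=0,\qquad \eta^0_{it}=Z_{it}^\top\beta_0+\sum_{l}\alpha_l(X_{it}^{(l)}),\qquad \int_0^1\alpha_l=0 .$$
Put $\Sigma_i=\operatorname{Cov}(e_i\mid X_i,Z_i)$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $P_nf=n^{-1}\sum_if_i$ and $\|f\|_n^2=P_n|f|^2$. "Whp" means with probability tending to one.

**Splines.** Use splines of fixed degree at least $r-1$ on quasi-uniform knots, where $r$ is the smoothness in (A1) below. Let $J$ be the dimension of the splines with integral zero. The estimators do not depend on the basis, so take it orthonormal in $L^2[0,1]$. Let $B(x)$ collect the bases of all $d_x$ coordinates, and put $d=d_z+d_xJ$. Let $D_i$ be the $T\times d$ matrix with rows $D_{it}^\top=(Z_{it}^\top,B(X_{it})^\top)$.

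The parameter is $\theta=(\beta,\gamma_1,\dots,\gamma_{d_x})$. Let $\tilde\theta$ consist of $\beta_0$ and the coefficients of the $L^2[0,1]$ projections of the $\alpha_l$. The residual $\alpha_l^\perp$ is orthogonal to every spline. Put $a_i=\eta_i^0-D_i\tilde\theta$, so that $a_{it}=\sum_l\alpha_l^\perp(X_{it}^{(l)})$.

**The criterion.** Fix a variance function $V$ and symmetric $T\times T$ matrices $M_1,\dots,M_K$. For $\eta\in\mathbb R^T$ let
$$\Delta_\eta=\operatorname{diag}\mu'(\eta_t),\qquad V_\eta=\operatorname{diag}V(\mu(\eta_t)),\qquad F_k(\eta)=\Delta_\eta V_\eta^{-1/2}M_kV_\eta^{-1/2}.$$
Let $W_i(\eta)$ stack the $K$ blocks $D_i^\top F_k(\eta)$. Then
$$g_i(\theta)=W_i(D_i\theta)\{Y_i-\mu(D_i\theta)\},\qquad Q_n(\theta)=n\,(P_ng)^\top(P_ngg^\top)^{-1}(P_ng).$$
Rows outside the first block that are, for all $\theta$, fixed linear combinations of earlier rows are deleted. This amounts to using a generalized inverse. Write $W_i$ and $\Delta_i$ for the values at $\eta_i^0$.

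The penalized criterion is $Q_n+n\operatorname{pen}$, where
$$\operatorname{pen}(\theta)=\sum_lp_{\lambda_1}(\|\gamma_l\|_{K_l})+\sum_jp_{\lambda_2}(|\beta_j|).$$
Here $\|\gamma_l\|_{K_l}$ is the empirical root mean square of the $l$th spline, and $p_\lambda$ is the SCAD penalty used in [1]. It is nondecreasing, equals $\lambda x$ on $[0,\lambda]$, and is a constant of order $\lambda^2$ on $[3.7\lambda,\infty)$.

**Hypotheses.**

- **(A1)** The derivatives of the $\alpha_l$ up to order $r\ge2$ are bounded by $C$.
- **(A2)** $\Sigma_i\succeq cI$ and $E(|e_i|^{2+\delta}\mid X_i,Z_i)\le C$, for some $\delta\in(0,2]$.
- **(A3)** Each $X_{it}$ has a density with values in $[c,C]$.
- **(A4)** The eigenvalues of $E(Z_{it}Z_{it}^\top\mid X_{it})$ lie in $[c,C]$. The coordinates of $Z_{it}$ have $L^s$ norm at most $C$, for some $s\in[4,\infty]$.
- **(A5)** $M_1$ is positive definite. On a closed interval $\mathcal I$ containing every $[\eta^0_{it}-c,\eta^0_{it}+c]$, the functions $\mu'$ and $V\circ\mu$ are $C$-Lipschitz with values in $[c,C]$.
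- **(A6)** $EW_iW_i^\top\succeq\kappa I$ for some $\kappa=\kappa_n\in(0,1]$.

In the penalized case we also assume, as [1] does, that $\lambda_1,\lambda_2\to0$, that each nonzero $\alpha_l$ has $\|\alpha_l\|_2\ge c$, and that $\beta_{\min}/\lambda_2\to\infty$. Here $\beta_{\min}$ is the smallest nonzero $|\beta_{0j}|$.

**The variance.** Let $\mathcal S$ be the set of all coordinates in the unpenalized case, and the coordinates of the nonzero components in the penalized case. Put
$$C_0=P_nWee^\top W^\top,\qquad \bar C=P_nW\Sigma W^\top,\qquad \dot G=P_nW\Delta D.$$
Let $\dot G_{\mathcal S}$ consist of the columns of $\dot G$ in $\mathcal S$. Let $L$ consist of the $\beta$-rows of $(\dot G_{\mathcal S}^\top C_0^{-1}\dot G_{\mathcal S})^{-1}\dot G_{\mathcal S}^\top C_0^{-1}$, and set $\Sigma_{\mathcal S}=L\bar CL^\top$. By the partitioned regression formula, this is the matrix $\hat\Psi^{-1}\hat\Omega\hat\Psi^{-1}$ of [1]. Finally, put
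$$\varepsilon^2=\frac dn+d_xJ^{-2r},\qquad \zeta=n^{1/s}\sqrt{d/\kappa},\qquad \tau=\frac d\kappa\,n^{-\delta/(2+\delta)} .$$

**Theorem 1.** *Assume the hypotheses above, $\zeta\varepsilon\to0$ and $\tau\to0$. Take any $R=R_n$ with $\varepsilon\ll R\ll1/\zeta$. Let $\hat\theta$ minimize $Q_n$, or $Q_n+n\operatorname{pen}$, on the ball $\mathcal B=\{|\theta-\tilde\theta|\le R\}$.*

*(a) We have $|\hat\theta-\tilde\theta|=O_P(\varepsilon)$, so $\hat\theta$ is whp a local minimizer. The fitted splines satisfy*
$$\frac1n\sum_{l,i,t}(\hat\alpha_l-\alpha_l)^2(X_{it}^{(l)})=O_P(\varepsilon^2).$$

*(b) In the penalized case, assume from now on that $\sqrt\kappa\min(\lambda_1,\lambda_2)/\varepsilon\to\infty$. Then whp the nonzero components of $\hat\theta$ are exactly the true ones.*

*(c) Assume also $n\varepsilon^2=O(d)$, $d\zeta\varepsilon\to0$ and $\tau\sqrt d\to0$. Let $A_n$ be deterministic, with a fixed number of rows and $A_nA_n^\top\to\Sigma_A$. Then*
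$$\sqrt n\,A_n\Sigma_{\mathcal S}^{-1/2}(\hat\beta_{\mathcal S}-\beta_{0\mathcal S})-A_nb_n\ \xrightarrow{D}\ N(0,\Sigma_A),$$
*where $b_n$ is the function of the covariates given in (9). The term $A_nb_n$ can be omitted if and only if it tends to zero in probability.*

*(d) Under the conditions of (c), $|b_n|=o_P(1)$ if $nd_xJ^{-2r}\to0$. The same holds if $nd_x^2J^{-2r-2}/\kappa\to0$ and*

> **(L)** *given all other covariates of its cluster, each $X_{it}^{(l)}$ has a $C$-Lipschitz density bounded below by $c$.*

**The ranges of [1].** Let $d_x=o(\log n)$, $J\asymp n^b$, $\delta=1$ and $s=12$. Let $\kappa\ge n^{-o(1)}$, which allows any fixed power of $\rho_n$. Up to factors $n^{o(1)}$ we have the following bounds.

- If $d_z=o(n^{1/4})$ and $1/(4r)\le b<1/4$, then $\zeta\varepsilon\le n^{-1/24}$ and $\tau\le n^{-1/12}$. So (a) and (b) cover the ranges of Theorems 1, 3 and 4.
- If $d_z=o(n^{1/5})$ and $1/(2r+1)\le b<1/5$, then $d\zeta\varepsilon\le n^{-1/60}$ and $\tau\sqrt d\le n^{-1/30}$. Also $nJ^{-2r}=O(J)$, so $n\varepsilon^2=O(d)$. Thus (c) covers the range of Theorems 2 and 5. The bias vanishes throughout this range under (L), and for $b>1/(2r)$ without (L).

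With bounded $Z$, $\delta=2$ and constant $\kappa$, part (c) even allows $d=o(n^{1/4})$.

Theorems 3 and 4 of [1] omit the approximation term in $\varepsilon$, which we keep. This matters only when $b<1/(2r+1)$. The display in Theorem 5 of [1] contains an extra factor involving an undefined matrix, so we use the normalization in its proof. Its penalty-derivative terms vanish for SCAD because $\beta_{\min}/\lambda_2\to\infty$.

## 3. Proof

### 3.1 The design

We use these standard spline facts [14]. The B-splines $N_j$ are nonnegative, sum to one, have supports of length at most $C/J$, and satisfy
$$\Big\|\sum c_jN_j\Big\|_2^2\asymp J^{-1}\sum c_j^2.\tag{1}$$
A function satisfying (A1) is within $CJ^{-r}$ of a spline in the supremum norm.

By (1), $\|\sigma\|_\infty\le C\sqrt J\|\sigma\|_2$ for every spline $\sigma$. Hence $|B(x)|^2\le Cd_xJ$, $\|\alpha_l^\perp\|_2\le CJ^{-r}$ and $\|\alpha_l^\perp\|_\infty\le CJ^{1/2-r}$. Also $\|D_i\|$ has $L^s$ norm at most $C\sqrt d$. Centred functions of different coordinates are orthogonal under Lebesgue measure, so with (A3) we get
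$$\max_i\|D_i\|=O_P(\sqrt\kappa\,\zeta),\qquad \max_i|a_i|\le C\sqrt d\,\varepsilon,\qquad E|a_i|^2\le Cd_xJ^{-2r}.\tag{2}$$

Given $X_{it}$, the term $B(X_{it})^\top\gamma$ merely shifts the intercept $\beta_1$. So (A4), (A3) and the same orthogonality give
$$E(D_{it}^\top\theta)^2\asymp\sum_{j\ge2}\beta_j^2+\int(\beta_1+B^\top\gamma)^2\,dx=|\theta|^2 .$$
This line replaces Stone's inequality.

Put $p=1+\delta/2\le2$. For i.i.d. random matrices $U_i$, symmetrization gives, in the Frobenius norm,
$$E\|P_nU-EU\|_F\le\frac2nE\Big(\sum_i\|U_i\|_F^2\Big)^{1/2}\le 2n^{1/p-1}(E\|U\|_F^p)^{1/p}.$$
Apply this to $D^\top D$, $WW^\top$, $W(ee^\top-\Sigma)W^\top$ and $(1+|e|)^2D^\top D$. Each time the right side is $O(\kappa\tau)=o(\kappa)$. Hence whp
$$cI\preceq P_nD^\top D\preceq CI,\qquad \tfrac\kappa2I\preceq P_nWW^\top,\qquad cP_nWW^\top\preceq\bar C\preceq CI.\tag{3}$$
In particular $\|\gamma_l\|_{K_l}\asymp|\gamma_l|$ uniformly in $l$. Moreover,
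$$\|\bar C^{-1/2}C_0\bar C^{-1/2}-I\|=O_P(\tau),\tag{4}$$
and $\nu^2:=\|P_n(1+|e|)^2D^\top D\|$ has bounded expectation. We work on the event (3), which depends only on the covariates.

### 3.2 The square root of the QIF is nearly a norm

Write $\theta=\tilde\theta+h$ and $u_i=D_i\theta-\eta_i^0=D_ih-a_i$. Let
$$\Theta=\{\theta: D_{it}^\top\theta\in\mathcal I\text{ for all }i,t\}.$$
For $v=(v_1,\dots,v_K)$, with zeros in the deleted rows, put $|D_iv|^2=\sum_k|D_iv_k|^2$. By (A5), for $\eta,\eta'\in\mathcal I^T$,
$$|v^\top W_i(\eta)|\le C|D_iv|,\qquad |v^\top\{W_i(\eta)-W_i(\eta')\}|\le C|D_iv|\,|\eta-\eta'|.\tag{5}$$

**Lemma 2.** *For any deterministic $R'\ge\varepsilon$,*
$$\sup_{\theta\in\Theta,\ |h|\le R'}|P_n\{W(D\theta)-W\}e|=O_P(\sqrt\kappa\,\zeta R'\varepsilon).$$

*Proof.* We use two textbook inequalities [15]. Gaussian symmetrization says that $E\sup P_nf\le\sqrt{2\pi}\,E\sup P_n\xi f$ for independent centred processes $f_i$ and independent standard normals $\xi_i$. Sudakov–Fernique says that, of two centred Gaussian processes, the one with smaller increment variances has the smaller expected supremum.

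Condition on the covariates, and put $m=R'\max\|D_i\|+\max|a_i|$. Index the centred variables $f_i(z)=v^\top\{W_i(D_i\theta)-W_i\}e_i$ by $z=(v,h/R')$, with $|v|\le1$. By (5),
$$\|f(z)-f(z')\|_n\le C\nu m|z-z'|.$$
Given the data, compare $P_n\xi f(z)$ with $C\nu mn^{-1/2}\langle\xi',z\rangle$, where $\xi'$ is standard normal in $\mathbb R^{(K+1)d}$. This bounds the conditional expectation of the supremum by $Cm\sqrt{d/n}\,E(\nu\mid\text{covariates})$. Finally, $m=O_P(\sqrt\kappa\,\zeta R')$ by (2). ∎

Define
$$q=\sqrt{Q_n/n},\qquad y=C_0^{-1/2}P_nW(e+\Delta a),\qquad H=C_0^{-1/2}\dot G.$$

**Lemma 3.** *We have $|y|=O_P(\varepsilon)$, and whp the singular values of $H$ lie in $[c,C]$. Uniformly on $\mathcal B$,*
$$q(\tilde\theta+h)=|y-Hh|+O_P(\zeta R)\,(|h|+\varepsilon).\tag{6}$$
*Moreover $q$ is Lipschitz on $\mathcal B$ with constant $O_P(\kappa^{-1/2})$.*

*Proof.* By (3) and Cauchy–Schwarz, for any vectors $f_i\in\mathbb R^T$,
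$$|\bar C^{-1/2}P_nW\Delta f|\le C\|f\|_n.\tag{7}$$
Given the covariates, $|\bar C^{-1/2}P_nWe|^2$ has mean at most $Kd/n$. With (2) and (4), these facts bound $|y|$ and $\|H\|$. The first block of $\dot G$ is $P_nD^\top F_1\Delta D\succeq cI$, and whp $C_0\preceq CI$. Hence $|Hh|\ge c|h|$.

By Cauchy–Schwarz and homogeneity,
$$q(\theta)=\sup_{v^\top C_0v=1}\frac{P_n\,v^\top g(\theta)}{\|v^\top g(\theta)\|_n}.\tag{8}$$
All bounds below are uniform in these $v$ and in $\theta\in\mathcal B$. By (2)–(4),
$$|v|=O_P(\kappa^{-1/2}),\qquad \max|u_i|=O_P(\sqrt\kappa\,\zeta R),\qquad \|u\|_n=O_P(1)(|h|+\varepsilon).$$
In particular $\mathcal B\subset\Theta$ whp.

*Denominator.* By (5), $|v^\top g_i(\theta)-v^\top W_ie_i|\le C|D_iv|(1+|e_i|)|u_i|$. Since $\|v^\top We\|_n=1$, the denominator is
$$1+O(\nu|v|\max|u_i|)=1+O_P(\zeta R).$$
This also shows that whp $P_ngg^\top$ is invertible throughout $\mathcal B$.

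*Numerator.* By (5) and the Lipschitz continuity of $\mu'$,
$$v^\top g_i(\theta)=v^\top W_i(e_i-\Delta_iu_i)+v^\top\{W_i(D_i\theta)-W_i\}e_i+O(|D_iv||u_i|^2).$$
The first term has average $(C_0^{1/2}v)^\top(y-Hh)$, whose supremum over $v$ is $|y-Hh|$. The second has average $O_P(\zeta R\varepsilon)$ by Lemma 2. The third has average at most $C|v|\max|u_i|\,\|u\|_n=O_P(\zeta R)(|h|+\varepsilon)$. Since $|y-Hh|=O_P(1)(|h|+\varepsilon)$, this proves (6).

*Lipschitz bound.* By (5) again,
$$|v^\top\{g_i(\theta)-g_i(\theta')\}|\le C|D_iv|(1+|e_i|)\,|D_i(\theta-\theta')|.$$
So the numerator in (8) has Lipschitz constant $O_P(\kappa^{-1/2})$, and the denominator has Lipschitz constant $O_P(\zeta)$. The numerator is $O_P(R)$ and the denominator is $1+o_P(1)$. Each ratio, and hence their supremum, has Lipschitz constant $O_P(\kappa^{-1/2}+\zeta R)$. ∎

### 3.3 Proof of (a)

First, $\operatorname{pen}(\tilde\theta)-\operatorname{pen}(\tilde\theta+h)\le o(1)|h|^2$ on $\mathcal B$. Indeed, the terms of the null components vanish at $\tilde\theta$, and the terms of the nonzero $\alpha_l$ are constant on $\mathcal B$. The term of a nonzero $\beta_{0j}$ can decrease only if $|h_j|\ge\beta_{\min}/2$, and then by at most $C\lambda_2^2=o(1)h_j^2$.

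So for either criterion, $\hat h=\hat\theta-\tilde\theta$ satisfies $q(\hat\theta)\le q(\tilde\theta)+o(1)|\hat h|$. By (6),
$$c|\hat h|\le2|y|+o_P(1)(|\hat h|+\varepsilon).$$
Hence $|\hat h|=O_P(\varepsilon)$. The bound for the $\hat\alpha_l$ follows from $\|\gamma_l\|_{K_l}\asymp|\gamma_l|$, from $\|\alpha_l^\perp\|_2\le CJ^{-r}$ and from Markov's inequality.

It follows that $\hat\theta$ whp also minimizes over any smaller ball of radius $\gg\varepsilon$. We may therefore shrink $R$ freely, as long as $R\gg\varepsilon$.

### 3.4 Proof of (b)

Put $\lambda=\min(\lambda_1,\lambda_2)$ and take $R=o(\sqrt\kappa\,\lambda)$. On $\mathcal B$, the components in $\mathcal S$ are nonzero and lie in the flat part of the penalty. The others lie in its linear part.

For $\theta\in\mathcal B$, let $\theta'\in\mathcal B$ be obtained by setting the coordinates outside $\mathcal S$ to zero. Then $\operatorname{pen}(\theta)-\operatorname{pen}(\theta')\ge c\lambda|\theta-\theta'|$, whereas Lemma 3 gives
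$$|q(\theta)^2-q(\theta')^2|\le O_P(R\kappa^{-1/2})|\theta-\theta'|=o_P(\lambda)|\theta-\theta'|.$$
So whp every minimizer has $\theta=\theta'$.

### 3.5 Proof of (c)

For either criterion, $\hat\theta$ now whp minimizes $q$ over the points of $\mathcal B$ supported on $\mathcal S$. Take $R$ with $d\zeta R\to0$. Let $h^*$ minimize $|y-Hh|$ over vectors supported on $\mathcal S$. Then $|h^*|=O_P(\varepsilon)$, so $\tilde\theta+h^*\in\mathcal B$ whp.

At both $h=\hat h$ and $h=h^*$, (6) gives
$$q(\tilde\theta+h)^2-|y-Hh|^2=O_P(\zeta R\varepsilon^2)=o_P(1/n).$$
By Pythagoras and the minimality of $\hat\theta$,
$$|H(\hat h-h^*)|^2=|y-H\hat h|^2-|y-Hh^*|^2\le o_P(1/n).$$
Thus, in Euclidean norm,
$$\hat\beta_{\mathcal S}-\beta_{0\mathcal S}=L\,P_nW(e+\Delta a)+o_P(n^{-1/2}).$$

Next we remove the dependence of $L$ on the errors. Put $\bar H=\bar C^{-1/2}\dot G_{\mathcal S}$, whose singular values lie whp in $[c,C]$. For symmetric $\Omega$ near $I$, let $\Pi(\Omega)$ consist of the $\beta$-rows of $(\bar H^\top\Omega\bar H)^{-1}\bar H^\top\Omega$. Let $U(\Omega)=(\Pi\Pi^\top)^{-1/2}\Pi$, which has orthonormal rows.

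The matrix $\Pi(I)\Pi(I)^\top$ is a principal submatrix of $(\bar H^\top\bar H)^{-1}$, so its spectrum lies in $[c,C]$. On symmetric matrices with such spectrum, the inverse and the square root are Lipschitz in operator norm, uniformly in the dimension. Hence $\|U(\Omega)-U(I)\|\le C\|\Omega-I\|$ near $I$.

Take $\Omega=\bar C^{1/2}C_0^{-1}\bar C^{1/2}$. Then $\Pi=L\bar C^{1/2}$, $\Pi\Pi^\top=\Sigma_{\mathcal S}$ and $\|\Omega-I\|=O_P(\tau)$. The vector $\sqrt n\,\bar C^{-1/2}P_nW(e+\Delta a)$ has norm $O_P(\sqrt d)$, and $\tau\sqrt d\to0$. Therefore
$$\begin{aligned}\sqrt n\,\Sigma_{\mathcal S}^{-1/2}(\hat\beta_{\mathcal S}-\beta_{0\mathcal S})&=\sqrt n\,U(I)\bar C^{-1/2}P_nWe+b_n+o_P(1),\\ b_n&:=\sqrt n\,U(I)\bar C^{-1/2}P_nW\Delta a .\end{aligned}\tag{9}$$

Fix a vector $x$ and apply $x^\top A_n$ to the first term on the right. The result is $n^{-1/2}\sum_iw_i^\top e_i$, where $w_i=W_i^\top\bar C^{-1/2}U(I)^\top A_n^\top x$ depends only on the covariates. Its conditional variance is exactly $|A_n^\top x|^2\to x^\top\Sigma_Ax$. Also $\|w\|_n\le C$ and $\max|w_i|=O_P(\zeta)=o_P(\sqrt n)$. The conditional Lyapunov sum is thus at most
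$$C\|w\|_n^2\,(\max|w_i|/\sqrt n)^\delta=o_P(1).$$
So the conditional characteristic function tends in probability to $\phi(x)=\exp(-x^\top\Sigma_Ax/2)$. This proves the limit.

Without the subtraction of $A_nb_n$, the characteristic function is $\phi(x)\,Ee^{\mathrm ix^\top A_nb_n}+o(1)$. This tends to $\phi(x)$ for all $x$ if and only if $A_nb_n\to0$ in probability.

### 3.6 Proof of (d)

By (7) and (2), $|b_n|=O_P(\sqrt{nd_x}\,J^{-r})$. This gives the first claim.

For the second, use $|b_n|\le C\sqrt{n/\kappa}\,|P_nW\Delta a|$. By (2) and Chebyshev's inequality, replacing $P_n$ by $E$ changes this bound by $O_P(d\varepsilon/\sqrt\kappa)=o_P(1)$. It remains to show that $|EW\Delta a|\le Cd_xJ^{-r-1}$.

For $|v|=1$, the variable $v^\top W\Delta a$ is a sum of $O(d_x)$ terms
$$(Dv_k)_{t'}\,(F_k\Delta)_{t't}\,\alpha_l^\perp(X_t^{(l)}).$$
Condition on all covariates except $X_t^{(l)}$. The term then has expectation $\int\sigma w\,\alpha_l^\perp$. Here $\sigma=\sum c_jN_j$ is the first factor, which is a spline in $X_t^{(l)}$. The function $w$ is the second factor times the conditional density. It is $C$-Lipschitz by (A1), (A5) and (L).

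Choose $x_j$ in the support of $N_j$, and put $\sigma_1=\sum c_jw(x_j)N_j$. Then $|\sigma w-\sigma_1|\le CJ^{-1}\sum|c_j|N_j$. Since $\alpha_l^\perp$ is orthogonal to $\sigma_1$, (1) gives
$$\Big|\int\sigma w\,\alpha_l^\perp\Big|\le CJ^{-r-1}\|\sigma\|_2 .$$
Finally, $E\|\sigma\|_2^2\le CE(Dv_k)_{t'}^2\le C$ by the lower bound in (L). This completes the proof of Theorem 1. ∎

## 4. Two complements

For $K=1$, (A6) holds with constant $\kappa$, by (A5) and $ED^\top D\succeq cI$. The next result covers the exchangeable and the two-matrix AR(1) bases.

**Proposition 4.** *Assume (A3)–(A5), and that the first columns of $M_1,\dots,M_K$ are linearly independent. Suppose the joint law of the covariates of observation 1 and those of the rest of its cluster is at least $c$ times the product of these two marginals. Put $\omega=\mu'/\sqrt{V\circ\mu}$. Then (A6) holds with constant $\kappa$ in either of these cases:*

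1. *$\omega$ is constant, as for the identity link with constant variance;*
2. *$1/\omega(\eta^0_{i1})$ is at $L^2$ distance at least $c$ from the span of the coordinates of $D_{i1}$.*

*Proof.* We have $|W_i^\top v|\asymp|\sum_kM_kf_k|$, where $f_{kt}=\omega(\eta_{it}^0)D_{it}^\top v_k$. Pass to the product law and condition on observations $2,\dots,T$. Independence of the first columns gives
$$E|W_i^\top v|^2\ge c\sum_k\operatorname{Var}f_{k1}\ge c\sum_k\min_{z\in\mathbb R}E\{D_{i1}^\top v_k-z/\omega(\eta^0_{i1})\}^2 .$$

In case 2, the last expectation is at least $cz^2$. By the triangle inequality it is then also at least $cE(D_{i1}^\top v_k)^2\ge c|v_k|^2$.

In case 1, the display controls all coordinates of $v$ except the intercepts $v_{k1}$. These contribute $\omega\sum_kv_{k1}M_k\mathbf 1$ to $\sum_kM_kf_k$. After redundant rows are deleted, the remaining vectors $M_k\mathbf 1$ are linearly independent. So the triangle inequality controls the intercepts too. ∎

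**Proposition 5.** *Suppose also that $M_1=I$ and $\zeta^2\varepsilon\to0$. Then the unpenalized part of Theorem 1 holds for every global minimizer of $Q_n$ over $\Theta$.*

Where $P_ngg^\top$ is singular, define $Q_n$ by (8) with $0/0=0$. The condition $\zeta^2\varepsilon\to0$ holds in the range of Theorem 2 of [1], with the exponents chosen in Section 2. For the identity link with constant variance, one can take $\Theta=\mathbb R^d$.

*Proof.* Choose $R$ and $R'\to\infty$ with $\zeta\varepsilon R'\ll R\ll1/\zeta$. For $\theta\in\Theta$ with $|h|>R$, evaluate the ratio in (8) at $v=-(h/|h|,0,\dots,0)$. The matrix $F_1$ is diagonal with entries in $[c,C]$. By the mean value theorem, the numerator is at least
$$c|h|-C\|a\|_n-|P_nW(D\theta)e|.$$
The last term is always at most $C\nu$. By Lemma 2 it is $O_P(\zeta\varepsilon R')$ when $|h|\le R'$. So it is $o_P(1)|h|$ uniformly.

By (5), the denominator is $O_P(1)(1+\zeta|h|)$. Hence $1/q(\theta)=O_P(1/R)$ uniformly, whereas $q(\tilde\theta)=O_P(\varepsilon)$. So whp all global minimizers lie in $\mathcal B$. ∎

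## 5. Why the printed hypotheses must be repaired

This section is not used in the proof. Labels (C1)–(C9) refer to [1].

**Example 1 (singularity).** Each of the following makes $C_0$ singular whp, so that the printed limit statement is undefined.

- The printed (C8) allows two equal coordinates in $Z$.
- Second-moment conditions allow a coordinate of $Z$ that has variance one and is nonzero with probability $n^{-2}$.
- The unconditional (C5) allows $\mu'(\eta^0)=0$ whenever $X^{(1)}\le1/2$.
- (C7) allows $M_1=I$ and $M_2=I+\mathbf 1\mathbf 1^\top$. If $\eta^0$ is constant, the two intercept rows of $W_i$ are proportional, for any link.

The remaining examples use the identity link, $V=1$, uniform $X$, equally spaced knots and $b<1/5$. They satisfy the printed conditions with constants independent of $n$. To check (C9), work on $|h|<1/d$. There $P_ng$ is affine, of size $O_P(1/d)$, with bounded derivatives. The matrix $P_ngg^\top$ is quadratic. Its inverse and first partial derivatives are $O_P(1)$, and its second partial derivatives are $O_P(d)$. The product rule then bounds the third derivatives of $Q_n/n$.

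**Example 2 (spline bias).** Take $T=K=d_x=1$, standard normal errors, $r\ge3$ and $m$ knot intervals. Let $\varphi_0$ be a high derivative of a smooth bump in $(0,1)$, normalized so that $\int\varphi_0^2=1$. Then $\varphi(x)=\varphi_0(mx\bmod1)$ is orthogonal to all splines. Set
$$\alpha=m^{-r}\varphi,\qquad \beta_0=0,\qquad Z=(1,\varphi(X)+\xi),$$
where $\xi$ is an independent fair sign.

The QIF estimator is least squares. We have $ED^\top D=\operatorname{diag}(1,2,I)$ and $ED^\top\varphi=(0,1,0)^\top$. Hence the conditional mean of $\hat\beta_2$ is $m^{-r}(\frac12+o_P(1))$, while $\Sigma_{\mathcal S}\to\operatorname{diag}(1,\frac12)$ in probability. So Theorem 2 of [1] fails for every $b\in[\frac1{2r+1},\frac1{2r}]$.

**Example 3 (too few moments).** Take $T=K=2$, $d_x=d_z=1$, $\alpha=0$, $\beta_0=0$, $M_1=I$ and $M_2=\operatorname{diag}(2,1)$. Let both observations share one covariate. Both rows of $D_i$ then equal a vector $x_i^\top$, with $Ex_ix_i^\top=I$ and $|x_i|^2\asymp d$.

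Let $\delta<1/4$ and $\delta/(1+\delta)<b<1/5$. Put $\ell=\sqrt{n/d}$ and $\pi=\ell^{-2-\delta}$, so that $\sqrt d\,\ell^{-\delta}\to\infty$. Let $e_i=(U_i+S_i,U_i-S_i)$, independently of the covariates. With probability $\pi$ the cluster is an outlier, with $(U_i,S_i)=(\ell,\pm\ell)$. Otherwise $(U_i,S_i)=(\pm1-\pi\ell/(1-\pi),\pm1)$. All signs are fair and independent. The errors are centred, with bounded moments of order $2+\delta$.

Here $Q_n(\theta)$ is the squared length of the projection of $\mathbf 1\in\mathbb R^n$ on the columns of the matrix with rows $((U_i-x_i^\top\theta)x_i^\top,\ S_ix_i^\top)$. Let $\mathsf P$ project on the last $d$ columns, and put $p=\mathsf P\mathbf 1$. Then $Q_n(\theta)\ge|p|^2$, with equality exactly when
$$P_n(1-p)(U-x^\top\theta)x=0.$$
Sign symmetry gives $E|p|^2=E\operatorname{tr}\mathsf P\le d$. By Cauchy–Schwarz, the equation whp has a unique solution $\hat\theta$, and $|\hat\theta|=O_P(d/\sqrt n)$. Its first coordinate then gives
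$$\sqrt n\,\hat\beta=-n^{-1/2}\sum_iU_ip_i+O_P(1).$$
Averaged over the signs of the $S_i$, the sum has mean $\sum U_i\mathsf P_{ii}$ and variance at most $2\sum U_i^2=O_P(n)$. Non-outliers contribute $O(d)$ to this mean.

The number of outliers is $(1+o_P(1))d\ell^{-\delta}$. Each knot interval expects $O(n^{-c})$ of them, so whp none contains more than $C$. By (1),
$$\Big\|\sum S_i^2x_ix_i^\top\Big\|\le Cn+C\ell^2d\le Cn.$$
Hence $\mathsf P_{ii}\ge c$ for every outlier, and
$$\sqrt n\,\hat\beta\le-c\sqrt d\,\ell^{-\delta}+O_P(1)\to-\infty .$$
The same estimate gives $C_0\preceq CI$, and the non-outliers give $C_0\succeq cI$. So $\Sigma_{\mathcal S}=O_P(1)$, and Theorem 2 of [1] fails although there is no spline bias.

**Example 4 (tuning).** The printed tuning condition is $\rho_n^{-1}\sqrt{n/d}\,\lambda\to\infty$, but the proof in [1] uses $\rho_n^{4}\sqrt{n/d}\,\lambda\to\infty$. When $n\varepsilon^2=O(d)$ and $\kappa\ge\rho_n^8$, the latter implies our condition.

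The printed condition is insufficient. Take $T=K=d_z=1$, standard normal errors, $\beta_0=1$, all $\alpha_l=0$, $d_x\to\infty$ and $\lambda_1=\lambda_2=\sqrt{\rho_nd/n}$. The printed condition holds, yet $\lambda_1=o(\sqrt{J/n})$. With $x_i=D_i^\top$ and $v=(P_ngg^\top)^{-1}P_ng$,
$$\nabla Q_n/n=-2P_n(1-v^\top g)\,xx^\top v.$$
Let $B_1$ be the spline basis of the first covariate. Uniformly over $\gamma=0$ and $|\beta-1|\le n^{-1/3}$, the $\gamma_1$-block of this gradient is $-2P_nB_1e+o_P(n^{-1/2})$. Its norm is of order $\sqrt{J/n}\gg\lambda_1$. So whp no such point is a local minimizer of the penalized criterion.
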